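\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\alph{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\fF}{\mathfrak F}
\newcommand{\Hil}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\GL}{\mathrm{GL}(2,\R)}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\title{\bf Deformed wedge algebras on curved spacetimes:\\ a proof by plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The theorem of Dappiaggi, Lechner and Morfa-Morales on warped convolutions of wedge-local nets over spacetimes with two commuting Killing fields is given a short, self-contained proof. Every operator identity is checked on plane waves, and boundedness follows from Schur's test. The original statement turns out to need a geometric condition, which fails for example on the flat patch of de Sitter space. A commutative model shows that this condition is necessary, so the proof covers exactly those spacetimes on which the theorem is true.
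\end{abstract}

\section{Introduction}

Quantum fields on noncommutative spacetimes \cite{DFR95} have led to a method for building models on ordinary spacetimes as well. Grosse and Lechner \cite{GL07} found that a free field modified by momentum-dependent phases is still localized in wedges. Buchholz and Summers \cite{BS08} extended this to arbitrary theories by means of the warped convolution
\begin{equation}\label{warp}
 F\longmapsto (2\pi)^{-n}\int ds\,ds'\,e^{-iss'}\,U(Qs)\,F\,U(s'-Qs),
\end{equation}
where $U$ is a unitary representation of $\R^n$ and $Q$ an antisymmetric matrix.

The step to curved backgrounds was taken by Dappiaggi, Lechner and Morfa-Morales \cite{DLM11}; see \cite{Mor12,DMV26} for later developments. They attach wedges to pairs of commuting spacelike Killing fields and warp each wedge algebra along the corresponding flow. Their main result \cite[Thm.~3.4]{DLM11} asserts that this produces a well-defined, isotonous, covariant and twisted local net of $C^*$-algebras.

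The analysis behind that theorem is imported from \cite{BLS11}. There the product and commutation rules are obtained by comparing regularizations of fourfold oscillatory integrals. Boundedness is deduced from Rieffel's deformed $C^*$-norm and the stability of his smooth subalgebra under holomorphic functional calculus \cite{Rie93}. Other approaches to such deformations use crossed products \cite{Kas09,Nes14}, a calculus of vector-valued symbols \cite{LW11}, or power series on analytic vectors \cite{EHW26}.

The proof given here needs none of these theories. The integral \eqref{warp} is an integrable distribution in the sense of Schwartz \cite[Ch.~VI]{Sch66}, and such a distribution is determined by its values on plane waves. The familiar computation with Moyal phases, as carried out for free fields in \cite{GL07}, is therefore a proof for all smooth operators. For boundedness we cut the spectrum of $U$ into unit squares and apply Schur's test, an elementary form of the almost orthogonality used for pseudodifferential operators \cite{CV72}. These tools are classical; our observation is that they suffice.

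One qualification is unavoidable: \emph{for arbitrary admissible spacetimes, the theorem as stated in \cite{DLM11} is false}. The deformed algebra depends on a wedge together with a Killing pair, and the construction can assign incompatible pairs to equal or nested wedges. We call the spacetime \emph{rigid} if this does not happen. We prove a version for wedges marked by Killing pairs on every admissible spacetime, and the full original statement on every rigid one. On every other admissible spacetime we give a net for which the original statement fails.

Section~\ref{sec:geo} constructs the wedges and decides rigidity in examples. The proof of the theorem consists of Lemma~\ref{lem:wedge} and Section~\ref{sec:nets}. The converse is shown in Section~\ref{sec:comm}, and Section~\ref{sec:concl} has some closing remarks.

\section{Geometric framework}\label{sec:geo}

We first describe the wedges and the Killing pairs which the deformation attaches to them, and then turn to specific spacetimes.

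\subsection{Edges, wedges and markings}

Let $(M,g)$ be a connected, four-dimensional, globally hyperbolic spacetime, oriented and time oriented. The causal complement $O'$ of $O\subset M$ is the complement of the closure of $J^+(O)\cup J^-(O)$. We fix an open subgroup $\G$ of the isometry group, for instance the whole group or the subgroup preserving both orientations.

\begin{definition}
A Killing pair is an ordered pair $\xi=(\xi_1,\xi_2)$ of complete, commuting, pointwise linearly independent Killing fields for which there is a splitting $M\cong\R\times I\times E_0$, $I$ an open interval, with the following properties. The orbits of $\xi$ are the sets $\{t\}\times\{x\}\times E_0$, the level sets of $t$ are spacelike Cauchy surfaces, and $\partial_t$ is future timelike. If a Killing pair exists, $M$ is called admissible.
\end{definition}

This is \cite[Def.~2.1]{DLM11}, with the compatibility of splitting and flow written out as it is used in the proof of Lemma~2.4 there. Isometries act on Killing pairs by push-forward, and $\GL$ acts by linear combinations. We write $\xi':=(\xi_2,\xi_1)$, and $\varphi_{\xi,s}$, $s\in\R^2$, for the flow, so that
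\begin{equation}\label{flows}
 \varphi_{h_*\xi,s}=h\,\varphi_{\xi,s}\,h^{-1},\qquad \varphi_{N\xi,s}=\varphi_{\xi,N^Ts}.
\end{equation}
Let $E$ be the orbit of a point $p$, called an \emph{edge}, and put
\[
 W^\pm:=E'\cap\{\pm(x-x(p))>0\},\qquad S^\pm:=\{t=t(p),\ \pm(x-x(p))>0\}.
\]

\begin{lemma}\label{lem:wedge}
The sets $W^\pm$ are the connected components of $E'$. They are invariant under the flow of $\xi$, and $S^\pm\subset W^\pm=(W^\mp)'$.
\end{lemma}

\begin{proof}
In a globally hyperbolic spacetime the causal relation is closed, and the causal past or future of a point meets a Cauchy surface in a compact set \cite[Ch.~14]{ON83}. Hence $K:=J^+(E)\cup J^-(E)$ is closed and $E'=M\setminus K$. As $\partial_t$ is timelike, $K$ contains $\{x=x(p)\}$, so $E'$ is the disjoint union of the open, flow-invariant sets $W^\pm$. As $t$ is strictly monotone on causal curves, $S^\pm\subset W^\pm$.

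A causal curve which meets $K$ has an endpoint in $K$. So the $t$-line from a point of $W^\pm$ to the connected set $S^\pm$ stays in $W^\pm$, and $W^\pm$ is connected. For the same reason no causal curve joins $W^+$ to $W^-$, since it would cross $\{x=x(p)\}$. Being open, $W^\pm$ thus lies in $(W^\mp)'$. Conversely, $E$ lies in the closure of $W^\mp$, so $K$ lies in the closure of $J^+(W^\mp)\cup J^-(W^\mp)$. This gives $(W^\mp)'\subset E'\setminus W^\mp=W^\pm$.
\end{proof}

Orient $I$ so that $(\partial_t,\xi_1,\xi_2,\partial_x)$ is a positive frame, and define the \emph{wedge} $W_{\xi,p}:=W^+$. A second splitting oriented in this way has $dx(\partial_{\tilde x})>0$ at $p$, so it selects the same component. Clearly $W_{N\xi,p}=W^\pm$ according to the sign of $\det N$. In particular $W_{\xi',p}=(W_{\xi,p})'$.

Following \cite{DLM11}, choose one representative in each orbit of $\G\times\GL$ on the set of Killing pairs. A \emph{marked wedge} is a pair of the form
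\begin{equation}\label{marked}
 (hW_{\xi,p},\,h_*\xi)\quad\text{or}\quad(hW_{\xi',p},\,h_*\xi'),
 \qquad \xi\text{ a representative},\ h\in\G,\ p\in M.
\end{equation}
By \eqref{flows}, every edge is the image under $\G$ of an edge of a representative. Lemma~\ref{lem:wedge} therefore gives the following, which is all the geometry used in Section~\ref{sec:nets}.
\begin{quote}
(M)\quad Every wedge has a marking. If $(W,\eta)$ is a marked wedge, then $W$ is invariant under the flow of $\eta$, and $(W',\eta')$ and $(hW,h_*\eta)$, $h\in\G$, are marked wedges.
\end{quote}

\begin{definition}\label{def:rigid}
$(M,\G)$ is rigid if $\zeta\in\SL\,\eta$ for all marked wedges $(W,\eta)$ and $(\tilde W,\zeta)$ with $W\subset\tilde W$.
\end{definition}

This is the curved counterpart of the invariance condition imposed on $Q$ in \cite{GL07,BS08}. It says that $\eta_1\wedge\eta_2=\zeta_1\wedge\zeta_2$ in the exterior square of the space of Killing fields. Changing a representative multiplies the bivectors of all markings derived from it by one nonzero number, and markings derived from different representatives never have proportional bivectors. So rigidity does not depend on the representatives.

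\subsection{Examples and counterexamples}\label{sec:ex}

The proof in \cite{DLM11} relies on three assertions (Cor.~2.7, Lemma~2.2 and Prop.~2.9 there):
\begin{itemize}
\item[(A)] $hW_{\xi,p}=W_{h_*\xi,h(p)}$ for $h\in\G$;
\item[(B)] $h_*\xi=N\xi$ with $h\in\G$ implies $|\det N|=1$;
\item[(C)] $W_{\eta,p}\subset W_{\zeta,q}$ implies $\zeta=N\eta$ for some $N\in\GL$.
\end{itemize}
Together they imply rigidity. Indeed, by (A) an inclusion of marked wedges has the form in (C), so $\zeta=N\eta$. Both markings then come from the same representative, and $|\det N|=1$ by (B). If $\det N$ were negative, $W_{\zeta,q}$ would lie in $\{x<x(q)\}$ in a splitting for $\eta$, and could not contain $S^+\subset W_{\eta,p}$.

Assertion (A) is immediate from the definition if $\G$ preserves both orientations. The other two hold in the standard examples.

\begin{proposition}[Rigid spacetimes]\label{prop:rigid}
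Let $\G$ preserve orientation and time orientation. Then $(M,\G)$ is rigid in each of these cases:
\begin{enumerate}
\item $\G$ consists of the flow of a Killing pair;
\item $M$ is Minkowski space;
\item $M=J\times\R^3$, $J$ an open interval, has a Bianchi I metric $dt^2-\sum_i a_i(t)^2dx_i^2$, and $\G$ preserves $t$.
\end{enumerate}
\end{proposition}

Case c) includes the non-flat Kasner solutions and the spatially flat Friedmann--Robertson--Walker universes with scale factor $t^\beta$, $\beta\ne0$, since their Kretschmann scalar is a nonzero multiple of $t^{-4}$.

\begin{proof}
In case a), all Killing pairs are related by $\GL$ and fixed by $\G$.

For b), we first show that a pair of commuting Killing fields $\xi_i(p)=A_ip+b_i$ which spans a spacelike plane $L_p$ at every point consists of translations. For $v=\sum c_i\xi_i(p)$ put $A_v:=\sum c_iA_i$. Commutativity means $A_vw=A_wv$ for $v,w\in L_p$. Let $\ell$ be a null normal of $L_p$. Then $A_v\ell\in\ell^\perp=L_p\oplus\R\ell$, and its $L_p$-component $Bv$ defines a symmetric operator, because $g(Bv,w)=-g(\ell,A_vw)$. If $Bv=\kappa v$ with $\kappa\ne0$, $v\neq0$, the field $\sum c_i\xi_i$ would take a value in $\R\ell$ at $p-\ell/\kappa$, which is excluded. So $B=0$ for both null normals, and $A_vw\in L_p$. The form $g(A_uv,w)$ on $L_p$ is symmetric in $u,v$ and antisymmetric in $v,w$, hence zero. Thus $A_i\xi_i(p)=0$ for all $p$, and $A_i^2=0$. The range of the antisymmetric map $A_i$ is then totally null and even-dimensional, so $A_i=0$.

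In case c), each $h\in\G$ preserves $\nabla t=\partial_t$, and so acts in the same way on all slices. Scale the $x_i$ so that one slice has the standard metric. Then $\G$ consists of Euclidean motions of $\R^3$. Viewing these as Poincar\'e transformations, we see that Killing pairs again consist of translations.

In both cases (B) follows, since the linear part of $h$ restricts to an isometry of the plane spanned by $\xi$. For (C), note that $W_{\eta,p}$ contains a plane parallel to $\eta$, and that a linear form bounded below on this plane annihilates $\eta$. In b), two independent forms annihilating $\zeta$ are bounded below on $W_{\zeta,q}$. In c), one nonzero spatial form has these properties, and $t$ annihilates both pairs. Hence $\eta$ and $\zeta$ span the same plane.
\end{proof}

In general, however, each of (A), (B), (C) can fail, and rigidity with it. The following metrics all belong to the admissible class of \cite[Prop.~2.10]{DLM11}. We take $\xi=(\partial_y,\partial_z)$ as a representative.

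\medskip\noindent
\emph{Reflections.} In Minkowski space, let $\G$ contain $y\mapsto-y$. Then $W_{\xi,0}$ is marked both by $\xi$ and by $(-\partial_y,\partial_z)$. This can be avoided by restricting $\G$. The next two examples occur already for the identity component.

\medskip\noindent
\emph{The flat de Sitter patch.} The metric $dt^2-e^{2t}(dx^2+dy^2+dz^2)$ on $\R^4$ has the isometry $h(t,x,y,z)=(t-\log2,2x,2y,2z)$. The wedge $hW_{\xi,p}=W_{\xi,h(p)}$ is marked both by $\xi$ and by $h_*\xi=2\xi$, and here $\det N=4$.

\medskip\noindent
\emph{The static open universe.} The metric $dt^2-dx^2-e^{2x}(dy^2+dz^2)$ describes $\R\times\mathbb H^3$. For $t(p)=0$, the set $S^-$ is a horoball, $S^+$ is its exterior, and
\[
 W^\pm=\{(t,m):|t|<\operatorname{dist}(m,\mathbb H^3\setminus S^\pm)\}.
\]
Choose an orientation preserving isometry $h$ of $\mathbb H^3$ with $hS^-\subset S^+$. Then $hW^-\subset W^+$, but the orbits of $h_*\xi'$ and $\xi$ are horospheres with different centres.

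\section{Field theories and their deformations}

We now deform an arbitrary net on an admissible spacetime, and afterwards use one particular net to show that rigidity cannot be dropped.

\subsection{Deformation of general nets}\label{sec:nets}

The data are those of \cite[Sec.~3.1]{DLM11}. A $C^*$-algebra $\fF\subset\B(\Hil)$ carries a strongly continuous action $\alpha_h=\operatorname{Ad}U(h)$ of $\G$, where $U$ is a strongly continuous unitary representation. The Bose/Fermi grading is implemented by a unitary $V=V^*$ commuting with $U$, and $Z:=(1-iV)/\sqrt2$. A \emph{net} assigns $C^*$-subalgebras $\fF(W)\subset\fF$ to the wedges, subject to isotony, covariance and twisted locality:
\begin{equation}\label{axioms}
\begin{gathered}
 \fF(W)\subset\fF(\tilde W)\quad\text{for }W\subset\tilde W,\qquad
 \alpha_h(\fF(W))=\fF(hW),\\
 [Z\fF(W)Z^*,\fF(W')]=0.
\end{gathered}
\end{equation}

Fix a Killing pair $\xi$, and write $U(s):=U(\varphi_{\xi,s})=e^{isP}$ and $\tau_s:=\operatorname{Ad}U(s)$. An operator $F\in\B(\Hil)$ is \emph{$\xi$-smooth} if $s\mapsto\tau_s(F)$ is smooth in norm. Let $\D$ be the dense space of vectors $\Psi$ for which $s\mapsto U(s)\Psi$ is smooth. For such $F$ and $\Psi$, and $\la\in\R$, the warped convolution is
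\begin{equation}\label{def}
 F_{\xi,\la}\Psi:=\lim_{\eps\to0}\frac1{4\pi^2}\int ds\,ds'\,e^{-iss'}\chi(\eps s,\eps s')\,\tau_{\la Qs}(F)\,U(s')\Psi .
\end{equation}
Here $\chi\in C_0^\infty(\R^4)$, $\chi(0)=1$, and $Q$ is given by $k\cdot Qr=k\wedge r:=k_1r_2-k_2r_1$. The existence of the limit is shown below. While $\xi$ is fixed we write $F_\la$.

Let $C_b^\infty(\R^d,X)$ denote the smooth functions with values in a Banach space $X$ which are bounded together with each derivative. An \emph{integrable distribution} is a finite sum
\[
 T[\Phi]=\sum_\nu\int\partial^\nu\Phi\;dm_\nu
\]
with finite complex measures $m_\nu$. It acts on $C_b^\infty(\R^d,X)$ for every $X$, and commutes with bounded linear maps on $X$. Its \emph{symbol} is the function $k\mapsto T[e^{ik\cdot}]$. Dominated convergence gives
\begin{equation}\label{cutoff}
 T[\chi(\eps\,\cdot)\Phi]\longrightarrow T[\Phi]\qquad(\eps\to0)
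\end{equation}
for $\chi\in C_0^\infty(\R^d)$ with $\chi(0)=1$. By the chain rule, Leibniz' rule and Fubini's theorem, we stay within this class if we first make an affine substitution in $\Phi$, multiply $\Phi$ by a plane wave, or apply another integrable distribution in further variables.

\begin{lemma}\label{lem:symbol}
Integrable distributions with the same symbol agree on every $C_b^\infty(\R^d,X)$.
\end{lemma}

\begin{proof}
Let $T$ have symbol zero. By Fourier inversion and Fubini's theorem, $T$ vanishes on $C_0^\infty(\R^d)$. By \eqref{cutoff} it vanishes on $C_b^\infty(\R^d,\mathbb C)$, and by the Hahn--Banach theorem on $C_b^\infty(\R^d,X)$.
\end{proof}

To bring \eqref{def} into this form, put $\rho(s):=(1+|s|^2)^{-2}$. For compactly supported smooth $\Phi$, the usual integration by parts gives
\begin{equation}\label{parts}
 \int\frac{ds\,ds'}{4\pi^2}\,e^{-iss'}\Phi
 =\int\frac{ds\,ds'}{4\pi^2}\,e^{-iss'}\rho(s')\,(1-\Delta_s)^2\big(\rho(s)(1-\Delta_{s'})^2\Phi\big).
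\end{equation}
Each derivative of $\rho$ is bounded by a multiple of $\rho\in L^1(\R^2)$, so the right side is an integrable distribution. Its symbol is the Fourier transform $e^{ikr}$ of $e^{-iss'}/4\pi^2$. Let $T_\la[\Phi]$ be its value on $(s,s')\mapsto\Phi(\la Qs,s')$. By \eqref{cutoff}, the limit \eqref{def} exists independently of $\chi$, and
\begin{equation}\label{T}
 F_\la\Psi=T_\la^{a,c}\big[\tau_a(F)U(c)\Psi\big],
 \qquad
 T_\la^{a,c}\big[e^{i(ka+rc)}\big]=e^{i\la\,k\wedge r}.
\end{equation}
The superscripts name the two variables in $\R^2$ on which $T_\la$ acts. It takes at most four derivatives in each.

\begin{lemma}\label{lem:bounded}
If $F$ is $\xi$-smooth, $F_\la$ extends to a bounded operator on $\Hil$.
\end{lemma}

\begin{proof}
Let $\delta_1,\delta_2$ be the generators of $\tau$, and $\|F\|_j:=\max_{|\nu|\le j}\|\delta^\nu F\|$. For $n\in\mathbb Z^2$, let $\Pi_n$ be the spectral projection of $P$ for $n+[-\frac12,\frac12)^2$, and put $F_{mn}:=\Pi_mF\Pi_n$. Since $k\wedge r=k\wedge n+k\wedge(r-n)$, Lemma~\ref{lem:symbol} gives $T_\la[\Phi]=T^{a,c}_\la[e^{-inc}\Phi(a+\la Qn,c)]$. Hence
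\[
 \Pi_mF_\la\Pi_n=T_\la^{a,c}\big[\tau_{a+\la Qn}(F_{mn})\,e^{ic(P-n)}\Pi_n\big].
\]
As $\|(P_i-n_i)\Pi_n\|\le\frac12$, this has norm at most $C\|F_{mn}\|_4$, with $C$ depending only on $\la$. Any $A=\Pi_mA\Pi_n$ satisfies
\[
 (m_j-n_j)A=-i\,\delta_jA-(P_j-m_j)A+A(P_j-n_j),\qquad j=1,2,
\]
so $(1+|m-n|_\infty)\|A\|\le3\|A\|_1$. Using this three times on the derivatives of $F_{mn}$, we get
\[
 \|\Pi_mF_\la\Pi_n\|\le\beta_{m-n}:=27\,C\,\|F\|_7\,(1+|m-n|_\infty)^{-3},
 \qquad\beta\in\ell^1(\mathbb Z^2).
\]
For $\Psi\in\D$, all the sums $\sum_nP^\nu\Pi_n\Psi$ converge, so $F_\la\Psi=\sum_nF_\la\Pi_n\Psi$ by \eqref{T}. The Cauchy--Schwarz inequality now yields
\[
 |\langle\Psi',F_\la\Psi\rangle|\le\sum_{m,n}\beta_{m-n}\|\Pi_m\Psi'\|\,\|\Pi_n\Psi\|
 \le\|\beta\|_{\ell^1}\|\Psi'\|\,\|\Psi\|.\qedhere
\]
\end{proof}

The following rules are known from \cite{BS08,BLS11}. We obtain them by comparing phases.

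\begin{lemma}\label{lem:rules}
Let $F,G$ be $\xi$-smooth.
\begin{enumerate}
\item $F_{\xi,0}=F$, and $F_{N\xi,\la}=F_{\xi,\la\det N}$ for $N\in\GL$.
\item $(F_\la)^*=(F^*)_\la$.
\item $H:=T_\la^{a,b}[\tau_a(F)\tau_b(G)]$ is $\xi$-smooth, and $F_\la G_\la=H_\la$.
\item If $[\tau_s(F),G]=0$ for all $s\in\R^2$, then $[F_\la,G_{-\la}]=0$.
\item $\alpha_h(F_{\xi,\la})=\alpha_h(F)_{h_*\xi,\la}$ for $h\in\G$, and $ZF_\la Z^*=(ZFZ^*)_\la$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to test on $\Psi,\Psi'\in\D$. In a)--d), both sides are integrable distributions applied to one and the same function, so by Lemma~\ref{lem:symbol} we may replace that function by a plane wave.

a) $T_0$ has symbol $1$, as does evaluation at the origin. By \eqref{flows}, passing to $N\xi$ substitutes $(N^Ta,N^Tc)$ for $(a,c)$, and $Nk\wedge Nr=\det N\;k\wedge r$.

b) The complex conjugate of $T_\la$ has the symbol of $T_{-\la}$. So with $\phi(a,b):=\langle\Psi',U(a)FU(b)\Psi\rangle$,
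\[
 \langle\Psi',F_\la\Psi\rangle=T_\la^{a,c}[\phi(a,c-a)],\qquad
 \langle(F^*)_\la\Psi',\Psi\rangle=T_{-\la}^{a,c}[\phi(a-c,-a)].
\]
For $\phi=e^{i(ka+lb)}$, both right sides equal $e^{i\la\,k\wedge l}$.

c), d) The formulas
\[
 \tau_s(H)=T_\la^{a,b}[\tau_{a+s}(F)\tau_{b+s}(G)],\qquad
 U(c)G_\mu\Psi=T_\mu^{b,c'}[\tau_{b+c}(G)U(c+c')\Psi]
\]
show that $H$ is $\xi$-smooth and $G_\mu\Psi\in\D$. With $\Phi(a,b,c):=\tau_a(F)\tau_b(G)U(c)\Psi$, they also give the left column below, where the last line uses the hypothesis of d). On $\Phi=e^{i(ka+lb+rc)}$ the three distributions take the values $e^{i\theta}$ listed on the right:
\begin{align*}
 F_\la G_\mu\Psi&=T_\la^{a,c}\,T_\mu^{b,c'}[\Phi(a,b+c,c+c')], &\theta&=\la\,k\wedge(l+r)+\mu\,l\wedge r,\\
 H_\la\Psi&=T_\la^{s,c}\,T_\la^{a,b}[\Phi(a+s,b+s,c)], &\theta&=\la\,(k+l)\wedge r+\la\,k\wedge l,\\
 G_\mu F_\la\Psi&=T_\mu^{b,c}\,T_\la^{a,c'}[\Phi(a+c,b,c+c')], &\theta&=\mu\,l\wedge(k+r)+\la\,k\wedge r.
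\end{align*}
The first phase equals the second if $\mu=\la$, and the third if $\mu=-\la$.

e) Conjugate \eqref{T} by $U(h)$ and use \eqref{flows}, or by $Z$, which commutes with $U$. The same relations show that $\alpha_h(F)$ is $h_*\xi$-smooth and $ZFZ^*$ is $\xi$-smooth.
\end{proof}

For a marked wedge $(W,\eta)$, we define
\begin{equation}\label{algebra}
 \fF(W,\eta)_\la:=\text{norm closure of }\{F_{\eta,\la}:F\in\fF(W)\ \eta\text{-smooth}\}.
\end{equation}
In \cite{DLM11}, this formula defines $\fF(W)_\la$ for the marked wedges \eqref{marked} with $h=1$, and the remaining algebras are defined as their images under $\alpha_h$. By Lemma~\ref{lem:rules}~e), that prescription reads
\begin{equation}\label{prescription}
 \fF(W)_\la:=\fF(W,\eta)_\la\qquad\text{for every marking $\eta$ of $W$}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\fF$ be a net on an admissible spacetime, and $\la\in\R$.
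\begin{enumerate}
\item For every marked wedge, $\fF(W,\eta)_\la$ is a $C^*$-algebra, $\fF(W,\eta)_0=\fF(W)$, and
\[
 \alpha_h(\fF(W,\eta)_\la)=\fF(hW,h_*\eta)_\la,\qquad
 [Z\fF(W,\eta)_\la Z^*,\,\fF(W',\eta')_\la]=0 .
\]
If $(\tilde W,\zeta)$ is a marked wedge with $W\subset\tilde W$ and $\zeta\in\SL\,\eta$, then $\fF(W,\eta)_\la\subset\fF(\tilde W,\zeta)_\la$.
\item If $(M,\G)$ is rigid, \eqref{prescription} is well defined and gives an isotonous, $\G$-covariant, twisted local net of $C^*$-algebras on $\Hil$. For $\la=0$ it is the original net.
\end{enumerate}
\end{theorem}

\begin{proof}
a) By (M) and covariance, $\fF(W)$ is invariant under the action $\tau$ belonging to $\eta$. So for $\eta$-smooth $F,G\in\fF(W)$, the norm convergent integral $H$ in Lemma~\ref{lem:rules}~c) lies in $\fF(W)$. By parts b) and c) of that lemma, the set in \eqref{algebra} is a ${}^*$-algebra. For $\la=0$ it is dense in $\fF(W)$, as it contains $\int f(s)\tau_s(F)\,ds$ for all $F\in\fF(W)$ and $f\in C_0^\infty(\R^2)$.

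Covariance is Lemma~\ref{lem:rules}~e). The inclusion follows from $F_{\zeta,\la}=F_{\eta,\la}$, Lemma~\ref{lem:rules}~a). Finally, let $F\in\fF(W)$ and $G\in\fF(W')$ be $\eta$-smooth. Then $\tau_s(ZFZ^*)\in Z\fF(W)Z^*$ commutes with $G$, and parts a), d), e) of the lemma give
\[
 [ZF_{\eta,\la}Z^*,G_{\eta',\la}]=[(ZFZ^*)_{\eta,\la},G_{\eta,-\la}]=0 .
\]
This extends to the norm closures.

b) By rigidity, the inclusion in a) holds whenever $W\subset\tilde W$. Taking $W=\tilde W$ shows that \eqref{prescription} is independent of the marking. All other claims now follow from a) and (M).
\end{proof}

\subsection{The commutative net and its deformation}\label{sec:comm}

Every admissible spacetime carries the net
\[
 \fF(W):=\mathbb C1+C_0(W)\subset\fF:=\mathbb C1+C_0(M)
\]
of multiplication operators on $\Hil=L^2(M,d\mathrm{vol}_g)$, with $U(h)\psi=\psi\circ h^{-1}$ and $V=1$. Here $C_0$ denotes the continuous functions vanishing at infinity, and \eqref{axioms} is evident. The deformation of this net represents the star products on $M$ mentioned in \cite[Sec.~3.1]{DLM11}. Its first order in $\la$ detects the marking.

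\begin{proposition}[Necessity of rigidity]\label{prop:converse}
If $(M,\G)$ is not rigid, then for the commutative net and all sufficiently small $\la\ne0$, the prescription \eqref{prescription} is either ill defined or not isotonous.
\end{proposition}

\begin{proof}
Let $(W,\eta)$, $(\tilde W,\zeta)$ be marked wedges such that $\fF(W,\eta)_\la\subset\fF(\tilde W,\zeta)_\la$ along a sequence of nonzero $\la\to0$. We have to show that $\zeta\in\SL\,\eta$.

Since $|s|\rho(s)$ is integrable, $T_\la[\Phi]$ may be differentiated in $\la$ under the integral on the right of \eqref{parts}. The derivative at $\la=0$ is an integrable distribution with symbol $i\,k\wedge r$. By Lemma~\ref{lem:symbol} it equals $-i(\partial_{a_1}\partial_{c_2}-\partial_{a_2}\partial_{c_1})\Phi(0)$. For smooth compactly supported $f,\psi$ on $M$, this means
\[
 \frac d{d\la}\Big|_{\la=0}f_{\eta,\la}\psi=-i\{f,\psi\}_\eta,
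 \qquad\{f,\psi\}_\eta:=(\eta_1f)(\eta_2\psi)-(\eta_2f)(\eta_1\psi).
\]
Take real smooth $f_1,f_2$ with compact support in $W$, and consider the selfadjoint operators $A_\la:=(f_1)_{\eta,\la}$ and $B_\la:=(f_2)_{\zeta,-\la}$. As $\fF$ is commutative, $B_\la$ commutes with $\fF(\tilde W,\zeta)_\la$ by Lemma~\ref{lem:rules}~d). Hence $\langle A_\la\psi',B_\la\psi\rangle=\langle B_\la\psi',A_\la\psi\rangle$ along our sequence, for all test functions $\psi,\psi'$. The derivatives $\dot A,\dot B$ at $\la=0$ are symmetric on test functions, so differentiation gives
\[
 0=[\dot A,f_2]+[f_1,\dot B]=-i\{f_1,f_2\}_\eta+i\{f_1,f_2\}_\zeta .
\]
Thus $\eta_1\wedge\eta_2=\zeta_1\wedge\zeta_2$ at every point of $W$. In other words, $\zeta=N\eta$ on $W$ with a smooth function $N:W\to\SL$.

It remains to see that $N$ is constant. For $p\in W$, the map $s\mapsto\varphi_{\eta,s}(p)$ pulls $-g$ back to a constant Euclidean metric on $\R^2$. Each $\zeta_i$ is tangent to this orbit, and so induces a Killing field of the Euclidean plane without zeros. Such a field is a translation, whence $dN_{ij}(\eta_l)=0$. The Killing equation for $\zeta_i$ reads
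\[
 \sum_j\big(dN_{ij}\otimes g(\eta_j,\cdot)+g(\eta_j,\cdot)\otimes dN_{ij}\big)=0 .
\]
Inserting $\eta_l$ in the second slot leaves $\sum_jg(\eta_j,\eta_l)\,dN_{ij}=0$. The Gram matrix is invertible, so $N$ is constant on the connected open set $W$. Killing fields which agree on a nonempty open set agree on $M$, and therefore $\zeta=N\eta$ everywhere.
\end{proof}

\section{Conclusions}\label{sec:concl}

By Theorem~\ref{thm:main} and Proposition~\ref{prop:converse}, the conclusion of \cite[Thm.~3.4]{DLM11} holds for all nets and all $\la$ if and only if $(M,\G)$ is rigid. In particular it holds wherever the geometric assertions (A)--(C) of that paper do. It fails on the flat de Sitter patch and on $\R\times\mathbb H^3$, even for the identity component of the isometry group.

On a non-rigid spacetime one still obtains a deformed net by using fewer wedges and symmetries. Keep only the wedges $W_{\xi,p}$ and $W_{\xi',p}$ of a single Killing pair, marked by $\xi$ and $\xi'$, and only those isometries which preserve both orientations and satisfy $h_*\xi=N\xi$ with $|\det N|=1$. Then (A)--(C) hold by construction, and the proof of Theorem~\ref{thm:main} applies unchanged. We leave open whether some other deformation of these spacetimes can retain the full symmetry.

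\end{document}
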